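\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\def\T{\mathbf{T}}
\def\wT{\widetilde{\T}}
\def\HH{\mathbf{H}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\PP{\mathbf{P}}
\def\OL{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\bm{\mathbf{m}}
\def\bn{\mathbf{n}}
\def\bs{\mathbf{s}}
\def\sU{\mathsf{U}}
\def\sV{\mathsf{V}}
\def\Xbar{\overline{X}}
\def\Ybar{\overline{Y}}
\def\Cbar{\overline{C}}
\def\rhobar{\overline{\rho}}
\def\GL{\mathrm{GL}}
\def\Frob{\mathrm{Frob}}
\def\ord{\mathrm{ord}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Tr{Tr}
\newcommand{\dia}[1]{\langle #1 \rangle}

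\newtheorem{theorem}{Theorem}[section]
\newtheorem{df}[theorem]{Definition}
\newtheorem{facts}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weight one pseudo-representations in higher degree]{Weight one pseudo-representations in higher coherent cohomology, at an arbitrary prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the determinant attached to the torsion coherent cohomology, in all degrees, of a Hilbert modular variety in a weight which equals one at a prime~$\p \mid p$. With no hypothesis on~$p$ or its ramification, we prove that, modulo a nilpotent ideal, its restriction to a decomposition group at~$\p$ is unramified. In parallel weight one, under Taylor--Wiles hypotheses and with distinct Frobenius eigenvalues, the Galois representation over the whole local Hecke algebra is unramified above~$p$.
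\end{abstract}
\maketitle
{\footnotesize
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

Fix a totally real field~$F$ of degree~$g$, a prime number~$p$, and a prime~$\p$ of~$F$ above~$p$. The prime~$p$ may equal~$2$, and it may be wildly ramified in~$F$. Our coefficients lie in the valuation ring~$\OL$ of a sufficiently large finite extension of~$\Q_p$, with maximal ideal~$(\varpi)$ and residue field~$\F$. Write~$\Sigma$ for the set of embeddings~$F \to \OL[1/p]$, and~$\Sigma_{\p}$ for those inducing~$\p$.

Consider the Pappas--Rapoport model of the Hilbert modular variety of a sufficiently small level~$K \supset K(\n)$, where~$\n$ is prime to~$p$ (see~\S\ref{section:HMV}). Let~$X/\OL$ be a smooth toroidal compactification, with boundary divisor~$C$. It carries the line bundle~$\omega$ of parallel weight one, and line bundles~$\lambda_{\tau}$ for~$\tau \in \Sigma$. If~$\lambda^r = \bigotimes \lambda_{\tau}^{r_{\tau}}$, then~$\omega \otimes \lambda^r$ has weight~$(1 + 2r_{\tau})_{\tau}$. The paritious weights which equal one at~$\p$ are therefore those of the bundles~$\omega \otimes \cL$, where
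$$\cL = \bigotimes_{\tau \notin \Sigma_{\p}} \lambda_{\tau}^{r_{\tau}}, \qquad r_{\tau} \in \Z.$$
The letter~$\cL$ always denotes a bundle of this form.

Classes in~$H^i(X,\omega \otimes \cL/\varpi^m)$ need not lift to characteristic zero, but their Galois representations are still expected to be unramified at~$\p$ \cite{CG,ERX}. For a module~$M$ of such classes, let~$\T(M) \subset \End_{\OL}(M)$ be the algebra generated by~$T_{\q}$ and~$\dia{\q}$ for~$\q \nmid \n p$ and for~$\q = \p$. We call a degree two determinant~$P = (T,D)$ of~$G_F$ \emph{attached} to a Hecke algebra if it is valued in that algebra, is unramified outside~$\n p \infty$, and satisfies~$T(\Frob_{\q}) = T_{\q}$ and~$D(\Frob_{\q}) = \dia{\q}$ for~$\q \nmid \n p$. Let~$I_{\p} \subset G_{\p} \subset G_F$ be inertia and decomposition groups at~$\p$.

\begin{theorem} \label{theorem:main}
Let~$\T = \T\big(\bigoplus_i H^i(X,\omega \otimes \cL/\varpi^m)\big)$. There are a constant~$c$ depending only on~$g$, an ideal~$I \subset \T$ with~$I^{cm} = 0$, and a determinant~$P = (T,D)$ attached to~$\T/I$, with the following properties.
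\begin{enumerate}
\item The restriction of~$P$ to~$G_{\p}$ is unramified, and~$\Frob_{\p}$ has characteristic polynomial~$t^2 - T_{\p} t + \dia{\p}$.
\item For all~$\sigma \in G_F$ and~$h \in I_{\p}$,
$$(T_{\p}^2 - 4 \dia{\p}) \, (T(\sigma h) - T(\sigma)) = 0.$$
Thus~$P$ itself is unramified at~$\p$ after localizing at any maximal ideal where the two Frobenius eigenvalues are distinct.
\item Suppose that~$\cL = \OL_X$ and that~$p$ is odd. Let~$\m \subset \T$ be a maximal ideal whose residual representation~$\rhobar$ has distinct Frobenius eigenvalues at every prime above~$p$. Assume that~$\rhobar|_{G_{F(\zeta_p)}}$ is absolutely irreducible and, if~$p = 5$, that its projective image is not~$\mathrm{PSL}_2(\F_5)$. Then one may take~$I_{\m} = 0$, and~$P$ comes from a representation
$$\rho: G_F \to \GL_2(\T_{\m})$$
which is unramified at all primes above~$p$.
\end{enumerate}
\end{theorem}

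In particular, the semisimple representation~$\rhobar$ of any eigenclass, in any degree, has unramified semisimplification on~$G_{\p}$. It is itself unramified at~$\p$ if it is reducible or if the Frobenius eigenvalues are distinct. In degree zero, neither the ideal~$I$ nor the discriminant is needed.

\begin{theorem} \label{theorem:zero}
Let~$M$ be either~$H^0(X,\omega \otimes \cL(-C)/\varpi^m)$ or~$H^0(X,\omega/\varpi^m)$. There is a determinant attached to~$\T(M)$ which is unramified at~$\p$, with~$T(\Frob_{\p}) = T_{\p}$ and~$D(\Frob_{\p}) = \dia{\p}$.
\end{theorem}

For~$F = \Q$, Theorem~\ref{theorem:zero} is the theorem of Calegari and Specter~\cite{CS}, which followed work of Wiese~\cite{Wiese} and Calegari--Geraghty~\cite{CG}. For general~$F$, eigenforms of parallel weight one were treated by Dimitrov--Wiese~\cite{DW}, and Hecke algebras by Deo--Dimitrov--Wiese~\cite{DDW}. The latter paper covers non-cuspidal forms only when~$p-1$ does not divide the ramification index of~$\p$; Theorem~\ref{theorem:zero} removes that restriction. Other weights away from~$\p$ were considered by De~Maria~\cite{DM} and, for mod~$p$ forms with~$p$ unramified, by Kansal--Levin--Savitt~\cite[Theorem~1.3]{KLS}, so the cuspidal case of Theorem~\ref{theorem:zero} overlaps with earlier work. All of these results concern~$H^0$.

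The closest predecessor of Theorem~\ref{theorem:main} is due to Emerton, Reduzzi and Xiao~\cite[Theorem~1.1]{ERX}. They prove unramifiedness in all degrees when~$F$ is real quadratic, $p > 3$ is inert, the Frobenius eigenvalues are distinct, and the image of~$\rhobar$ contains~$\mathrm{SL}_2(\F_p)$. For general~$F$, they conjecture that a bounded power of the ideal of ramification kills the cohomology, and they show how patching would then give unramifiedness. Under its hypotheses on~$\rhobar$, part~(3) proves that conjecture with exponent one, for all~$F$ and all odd~$p$. We deduce it from part~(2) by their patching strategy.

Theorem~\ref{theorem:main} falls short of the full expectation, which is that the conclusion of Theorem~\ref{theorem:zero} holds in all degrees. We do not remove the nilpotent ideal in general, and we do not exclude non-trivial unipotent inertia when the Frobenius eigenvalues coincide (see Remark~\ref{remark:short}).

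\medskip

The proof uses Wiese's idea of doubling. We show that two copies of the weight one cohomology embed, in every degree, in the ordinary cohomology with coefficients in the algebra of functions on the~$\p$-torsion of the universal abelian scheme. Modulo~$\varpi$, this reduces the problem to certain automorphic line bundles. If~$\p$ is ramified, these still have weight one at all but one of the embeddings above each embedding of the residue field. The main work, in~\S\ref{section:monomials}, is to pass from them to regular weights in which the ordinary cohomology lies in a single degree and so lifts to characteristic zero. This kind of concentration is the pattern of higher Hida theory~\cite{BP,Grossi}, although we use no result from that theory.

\section{Determinants} \label{section:det}

By~\cite[Lemma~7.7]{Chenevier}, a degree two determinant of a group~$G$ over a ring~$A$ amounts to a homomorphism~$D: G \to A^{\times}$ and a central function~$T: G \to A$ with~$T(1) = 2$ and
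$$T(\sigma \sigma') + D(\sigma') T(\sigma \sigma'^{-1}) = T(\sigma) T(\sigma').$$
Determinants are always continuous. By~\cite[Lemma~2.4]{CS}, a determinant of~$G = G_F$ or~$G = G_{\p}$ is unramified at~$\p$ exactly when~$D(h) = 1$ and~$T(\sigma h) = T(\sigma)$ for all~$h \in I_{\p}$ and~$\sigma \in G$. We extend~$T$ linearly to~$A[G]$. Frobenius elements are arithmetic.

\subsection{Ordinary determinants}
The following is the weight one case of~\cite[Definition~2.5]{CS}, imposed for all Frobenius lifts at once.

\begin{df} \label{df:ord}
A determinant~$(T,D)$ of~$G_F$ over~$A$ is ordinary with eigenvalue~$\alpha \in A^{\times}$ if, for all~$\sigma \in G_F$, all~$h \in I_{\p}$ and all Frobenius lifts~$\phi \in G_{\p}$,
$$D(h) = 1, \quad T(h) = 2, \quad \alpha^2 - T(\phi) \alpha + D(\phi) = 0, \quad T(\sigma (h-1)(\phi - \alpha)) = 0.$$
Let~$N$ be a finite length~$\OL$-module with commuting operators~$T_{\q}$, $\dia{\q}$ (for~$\q \nmid \n p$) and~$U$. We call~$N$ ordinary if the algebra they generate has an attached determinant which is ordinary with eigenvalue~$U$.
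\end{df}

By the Chebotarev density theorem, an attached determinant is unique and takes values in the subalgebra generated by the~$T_{\q}$ and~$\dia{\q}$. Hence subquotients and finite direct sums of ordinary modules are ordinary. An unramified determinant is ordinary with respect to any root of its Frobenius polynomial.

Now let~$M$ be a finite length module with commuting operators~$T_{\q}$ and~$\dia{\q}$, including~$\q = \p$. Assume that~$\q \mapsto \dia{\q}$ is a character of the narrow ray class group modulo~$\n$. Put
$$\T = \T(M), \qquad \wT = \T[U]/(U^2 - T_{\p} U + \dia{\p}), \qquad M[U] = M \otimes_{\T} \wT = M \oplus UM.$$
The ring~$\wT$ acts faithfully on~$M[U]$. It is generated by~$U$ and the operators away from~$p$, because~$\dia{\p}$ equals some~$\dia{\q}$ and~$T_{\p} = U + \dia{\p} U^{-1}$. Part~(1) below is the argument of~\cite[Proposition~2.10]{CS}.

\begin{prop} \label{prop:key} \leavevmode
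\begin{enumerate}
\item If~$M[U]$ is ordinary, then~$\T$ satisfies the conclusion of Theorem~\ref{theorem:zero}.
\item If~$M[U]$ has a filtration with~$n$ ordinary graded pieces, then there are an ideal~$I \subset \T$ with~$I^{2n} = 0$ and a determinant attached to~$\T/I$ satisfying~(1) and~(2) of Theorem~\ref{theorem:main}.
\end{enumerate}
\end{prop}

\begin{proof}
Put~$y = T(\sigma(h-1))$ and~$z = T(\sigma(h-1)\phi)$, so that the last relation of Definition~\ref{df:ord} reads~$z = Uy$.

In case~(1), the determinant is valued in~$\T$, and~$1,U$ is a basis of~$\wT$ over~$\T$. Comparing coefficients gives~$y = 0$, $T(\phi) = T_{\p}$ and~$D(\phi) = \dia{\p}$.

In case~(2), let~$J \subset \wT$ be the annihilator of the graded pieces, so that~$J^n = 0$. Let~$J'$ be its image under the involution~$U \mapsto U' = T_{\p} - U$, and put~$I = (J + J') \cap \T$. Then~$I^{2n} = 0$. The ring~$\wT/(J+J')$ has an attached ordinary determinant, and it is valued in~$\T/I$. By class field theory, $D(\phi) = \dia{\p}$. Hence~$T(\phi) = U + \dia{\p}U^{-1} = T_{\p}$ for every Frobenius lift~$\phi$. Since~$T(h) = 2$, the recurrence
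$$T(h\phi^{j+1}) = T_{\p} \, T(h \phi^j) - \dia{\p} \, T(h \phi^{j-1})$$
shows that~$T(h\phi^j)$ is independent of~$h$. This proves~(1) of the theorem. Applying the involution to~$z = Uy$ gives~$(U - U')y = 0$, and~$(U - U')^2 = T_{\p}^2 - 4\dia{\p}$.
\end{proof}

\section{Hilbert modular varieties} \label{section:HMV}

We use the models of~\cite[\S2]{DiamondKS} and~\cite{DiamondC}. A level is \emph{sufficiently small} if it is neat and contained in~$K(\n_0)$, for an ideal~$\n_0$ prime to~$p$ such that every unit congruent to~$1$ modulo~$\n_0$ is totally positive and congruent to~$1$ modulo~$p$. Such ideals exist by a theorem of Chevalley. We write~$A$ for the universal semi-abelian scheme on the polarized moduli scheme covering~$X$. Cohomology does not depend on the cone decompositions, which we refine without comment. A bar denotes a special fibre. Put~$d = [F_{\p}:\Q_p]$ and~$q = p^f = \mathrm{N}\p$. Fix a totally positive~$\varpi_{\p} \in F$ which is a uniformizer at~$\p$ and a unit at the other primes above~$p$.

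\subsection{Level prime to~\texorpdfstring{$p$}{p}}
Group~$\Sigma$ into \emph{blocks} according to the induced embedding of a residue field. The model depends on an ordering of each block. If~$\tau$ is not first in its block, let~$\tau^-$ be its predecessor and put~$n_{\tau} = 1$. If it is first, let~$\tau^-$ be the last element of the block which precedes it under Frobenius, and put~$n_{\tau} = p$. Then~$\tau \mapsto \tau^-$ permutes~$\Sigma_{\p}$ cyclically, and~$\tau = (\tau^-)^{n_{\tau}}$ on the residue field.

De Rham cohomology provides rank two bundles~$\cH_{\tau}$ with Hodge filtrations
\begin{equation} \label{eq:hodge}
0 \to \omega_{\tau} \to \cH_{\tau} \to \nu_{\tau} \to 0.
\end{equation}
These descend to~$\Xbar$. The bundles~$\omega = \bigotimes_{\Sigma} \omega_{\tau}$ and~$\lambda_{\tau} = \omega_{\tau} \nu_{\tau}^{-1}$ descend to~$X$.

\begin{facts} \label{fact:X} \leavevmode
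\begin{enumerate}
\item On~$\Xbar$ there are exact sequences, functorial for isogenies which respect the Pappas--Rapoport filtrations,
\begin{equation} \label{eq:conj}
0 \to \nu_{\tau^-}^{n_{\tau}} \to \cH_{\tau} \to \omega_{\tau^-}^{n_{\tau}} \to 0.
\end{equation}
\item The resulting maps~$h_{\tau}: \omega_{\tau} \to \omega_{\tau^-}^{n_{\tau}}$ and~$h'_{\tau}: \nu_{\tau^-}^{n_{\tau}} \to \nu_{\tau}$ vanish on the same smooth divisor~$Z_{\tau}$. These divisors meet transversally and avoid~$C$, and their complement is the ordinary locus. We put~$Z_J = \bigcap_{\tau \in J} Z_{\tau}$.
\item There is a~$k \in \Z_{>0}^{\Sigma}$ with~$n_{\tau} k_{\tau} > k_{\tau^-}$ for all~$\tau$, such that~$\lambda^k$ comes from an ample bundle on the minimal compactification of the special fibre. For each~$r$ and all~$N \gg 0$, one has~$H^i(\Xbar, \omega \otimes \lambda^{r + Nk}(-C)) = 0$ for~$i > 0$.
\item Let~$J \subset \Sigma_{\p}$ be non-empty, with~$\tau^- \notin J$ for all~$\tau \in J$. Over~$\overline{\F}$, the stratum~$Z_J$ is a fibre product of~$\PP^1$-bundles, indexed by~$J$, over a projective variety~$B_J$. On the~$\PP^1$ indexed by~$\tau$, the bundles~$\omega_{\tau^-}, \nu_{\tau^-}, \omega_{\tau}, \nu_{\tau}$ have degrees~$-1, 1, n_{\tau}, -n_{\tau}$, and those at the other embeddings are trivial.
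\end{enumerate}
\end{facts}

For~(1)--(3), see~\cite{RX,DiamondT}. The maps in~\eqref{eq:conj} are induced by~$\varpi_{\p}$ when~$n_{\tau} = 1$, and by Frobenius and Verschiebung when~$n_{\tau} = p$. For~$k_{\tau}$, one may take a large constant plus the position of~$\tau$ in its block. The fibration in~(4) is due to Tian--Xiao~\cite{TX}, and to Micolet~\cite{Micolet} when~$p$ ramifies. It is defined by an isogeny which does not change the filtered bundles at the other embeddings, and the degrees follow from adjunction and the Kodaira--Spencer isomorphism.

We write~$E_{\tau} = h_{\tau} h'_{\tau}$. This is a section of~$\lambda_{\tau^-}^{n_{\tau}} \lambda_{\tau}^{-1}$.

\subsection{The correspondence at~\texorpdfstring{$\p$}{p}}
Let~$\pi_0, \pi_1: Y \to X$ be the compactified Iwahori level correspondence, with boundary~$C_Y$ and universal isogeny~$\psi: A_0 \to A_1$ of degree~$q$. Put~$R = \pi_0^* C - C_Y$, an effective divisor. For~$\tau \notin \Sigma_{\p}$, the map~$\psi^*$ is an isomorphism on~$\cH_{\tau}$. For~$\tau \in \Sigma_{\p}$, it induces
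$$u_{\tau}: \pi_1^* \omega_{\tau} \to \pi_0^* \omega_{\tau}, \qquad v_{\tau}: \pi_1^* \nu_{\tau} \to \pi_0^* \nu_{\tau}.$$
If~$\omega_{\tau} \nu_{\tau}$ is trivialized by the polarization, then~$u_{\tau} v_{\tau} = \tau(\varpi_{\p})$. We need the following results of Diamond~\cite{DiamondKS,DiamondC}.

\begin{facts} \label{fact:Y}
The scheme~$Y$ is normal, flat and projective over~$\OL$.
\begin{enumerate}
\item The completed local rings of~$\Ybar$ are formally smooth over the completed tensor product of the rings~$\F[[u_{\tau},v_{\tau}]]/(u_{\tau} v_{\tau})$, taken over those~$\tau$ for which both functions vanish at the point. In particular,~$\Ybar$ is reduced, and is the union of the reduced subschemes
$$Y_J = \{ u_{\tau} = 0 \text{ for } \tau \in J, \ v_{\tau} = 0 \text{ for } \tau \notin J \}, \qquad J \subset \Sigma_{\p}.$$
\item There is an isomorphism~$\pi_0^! \omega \cong \pi_1^* \omega(R)$. In characteristic zero, the resulting saving trace~$R\pi_{0*}(\pi_1^* \omega(R)) \to \omega$ is~$q^{-1} \Tr \circ \psi^*$. The same holds with~$\pi_0$ and~$\pi_1$ exchanged and~$\psi$ replaced by the dual isogeny.
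\item For~$a,b \in \{0,1\}$ and~$i > 0$, one has~$R^i \pi_{a*} \pi_b^* \omega = 0$.
\end{enumerate}
\end{facts}

\subsection{Coefficient systems} \label{section:coeff}
A \emph{coefficient system} is a vector bundle~$\cF$ on~$X$, or on its reduction modulo~$\varpi^m$, together with a map
$$\theta: \pi_1^* \cF \to \pi_0^* \cF(R).$$
Coefficient systems and their morphisms are required to be equivariant for all Hecke correspondences away from~$p$. Composing~$\pi_1^*$, $\theta$ and the saving trace gives an operator~$U$ on~$R\Gamma(X,\omega \otimes \cF)$. Let
$$H^i_{\ord}(\cF) \subset H^i(X, \omega \otimes \cF)$$
be the direct summand on which~$U$ is invertible. A short exact sequence of coefficient systems gives a long exact sequence of these groups. Here are the basic examples.

For~$\cF = \cL$ and~$\theta = \psi^*$, the operator is~$T_{\p}$, and we keep that name for it. Likewise~$T_{\q}$ is~$\mathrm{N}\q^{-1}$ times the sum over the cyclic~$\q$-isogenies, and~$\dia{\q}$ is~$\mathrm{N}\q^{-1}$ times pullback along~$A \to A/A[\q]$. On~$\omega \otimes \lambda^r$, the operators~$\dia{\q}$ form a character of the narrow ray class group modulo~$\n$.

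For general~$r$, we make~$\lambda^r$ a coefficient system by
$$\theta = \varpi_r \psi^*, \qquad \varpi_r = \prod_{\tau \in \Sigma_{\p}} \tau(\varpi_{\p})^{|r_{\tau}|}.$$

A \emph{monomial} is a coefficient system on~$\Xbar$ of the form
$$\bm = \prod_{\tau \in \Sigma_{\p}} \omega_{\tau}^{a_{\tau}} \nu_{\tau}^{b_{\tau}}, \qquad \theta = \prod_{\tau \in \Sigma_{\p}} u_{\tau}^{a_{\tau}} v_{\tau}^{b_{\tau}}, \qquad a_{\tau}, b_{\tau} \ge 0.$$
It is \emph{balanced} if the character~$\prod \tau^{a_{\tau} + b_{\tau}}$ of~$(\OL_F/\p)^{\times}$ is trivial.

Changing the polarization multiplies the trivialization of~$\omega_{\tau} \nu_{\tau}$ by~$\tau$ of a~$p$-adic unit. For~$\tau \in \Sigma_{\p}$, its~$(q-1)$st power is therefore canonical modulo~$\varpi$. Thus, for~$n \ge 0$ divisible by~$q-1$, there are isomorphisms of coefficient systems on~$\Xbar$
\begin{equation} \label{eq:lift}
\omega_{\tau}^{2n} \cong \lambda_{\tau}^{n}, \qquad \nu_{\tau}^{2n} \cong \lambda_{\tau}^{-n}.
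\end{equation}

\subsection{Two sources of ordinary modules}
The first source is characteristic zero. Suppose that no~$r_{\tau}$ is zero. If all are positive, put~$V_r = H^0(X,\omega \otimes \lambda^r)[1/p]$. Otherwise, put~$V_r = H^*(X,\omega \otimes \lambda^r)[1/p]$. Let~$\chi: G_{\p} \to \OL_{F,\p}^{\times}$ be the Lubin--Tate character of~$\varpi_{\p}$, and put~$\eta = \prod_{\Sigma_{\p}} (\tau \circ \chi)^{|r_{\tau}|}$.

\begin{facts} \label{fact:classical}
After extending scalars, $V_r$ is a direct sum of spaces~$\Pi^K$, where~$\Pi$ is generated by a holomorphic eigenform of weight~$(1 + 2|r_{\tau}|)$. This form is cuspidal unless~$r$ is positive and parallel. The Galois representation~$\rho_{\Pi}$ is compatible with the local Langlands correspondence away from~$p$, and~$\det \rho_{\Pi}$ is unramified at~$\p$. If~$U$ acts on~$\Pi^K$ by a unit, then~$\rho_{\Pi}|_{G_{\p}} \otimes \eta$ has an unramified quotient on which Frobenius acts by the unit root of~$t^2 - Ut + \varpi_r^2 \dia{\p}$.
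\end{facts}

See~\cite{Harris} for the description of~$V_r$, and~\cite{Carayol,Taylor} for~$\rho_{\Pi}$. The last statement follows from local-global compatibility at~$\p$ \cite{Skinner} and weak admissibility.

\begin{lemma} \label{lemma:classical}
Suppose that~$\eta \equiv 1$ and~$\varpi_r \equiv 0$ modulo~$\varpi^m$. If~$\Lambda \subset V_r$ is a finitely generated Hecke stable~$\OL$-submodule on which~$U$ is invertible, then~$\Lambda/\varpi^m$ is ordinary.
\end{lemma}

\begin{proof}
The algebra generated by the~$T_{\q}$, $\dia{\q}$ and~$U$ on~$\Lambda$ is reduced and flat. It has an attached determinant, and by Hensel's lemma it contains the unit root~$\alpha$, with~$\alpha \equiv U$ modulo~$\varpi^m$. In a suitable basis for each~$\rho_{\Pi}$,
$$\rho_{\Pi}(h) = \begin{pmatrix} \eta(h) & * \\ 0 & \eta(h)^{-1} \end{pmatrix}, \qquad \eta(\phi) \rho_{\Pi}(\phi) = \begin{pmatrix} * & * \\ 0 & \alpha \end{pmatrix}.$$
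It follows that, in this algebra, $T(h) = \eta(h) + \eta(h)^{-1}$, that~$\alpha/\eta(\phi)$ is a root of the characteristic polynomial of~$\phi$, and that~$T(\sigma (h - \eta(h))(\eta(\phi)\phi - \alpha)) = 0$. Now reduce modulo~$\varpi^m$.
\end{proof}

The hypothesis holds once the~$r_{\tau}$ for~$\tau \in \Sigma_{\p}$ are sufficiently divisible. When~$m = 1$, divisibility by~$q-1$ is enough.

The second source is the boundary. Near~$C$, we have~$T_{\q} = \sU_{\q} + \sV_{\q}$, where~$\sV_{\q}$ comes from the multiplicative subgroup of the Tate object and~$\sU_{\q}$ from the other subgroups. The operator at~$\p$ splits in the same way, as~$\sU_{\p} + \sV_{\p}$, over the whole ordinary locus modulo~$\varpi^m$. For~$\cF = \cL$, one has~$\sU_{\p} \sV_{\p} = \dia{\p}$. At any cusp, the exponents in the Fourier expansion of a form in the image of~$\sV_{\p}^n$ lie in~$\p^n$ times the lattice of that cusp. By the expansion principle, this gives:
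\begin{equation} \label{eq:constant}
\text{\emph{a module of forms on which~$\sV_{\p}$ is bijective injects into~$H^0(C,\omega \otimes \cF)$.}}
\end{equation}

\begin{lemma} \label{lemma:boundary}
The module~$H^0(C,\omega/\varpi^m)[U]$ is ordinary. If~$\bm \ne 1$ is a balanced monomial, then so is the summand of~$H^*(\Cbar, \omega \otimes \cL \otimes \bm)$ on which~$U$ is invertible.
\end{lemma}

\begin{proof}
Write the coefficient system as~$\prod_{\Sigma} \omega_{\tau}^{a_{\tau}} \nu_{\tau}^{b_{\tau}}$. The cohomology of the part of~$C$ above a cusp is the cohomology of a group of units with constant coefficients. The operators~$\sU_{\q}$ and~$\sV_{\q}$ act by translating the cusps, and they commute. Extend them multiplicatively to ideals.

Let~$x \in \OL_F$ be totally positive, congruent to~$1$ modulo~$\n$, and a unit at the primes above~$p$ other than~$\p$. The~$\mathrm{N}(x)$ isogenies which define~$\sU_{(x)}$ return to the same cusp with the periods rescaled by~$x$, and this rescaling acts trivially on the cohomology of the units. They act by~$1$ on~$\omega_{\tau}$ and by~$\tau(x)$ on~$\nu_{\tau}$. The single isogeny which defines~$\sV_{(x)}$ acts by~$\tau(x)$ on~$\omega_{\tau}$ and by~$1$ on~$\nu_{\tau}$. Taking into account the factor~$\omega$ and the normalization by~$\mathrm{N}(x)^{-1}$, we get
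$$\sU_{(x)} = \prod \tau(x)^{b_{\tau}}, \qquad \sV_{(x)} = \prod \tau(x)^{a_{\tau}}.$$

If~$\bm$ involves both some~$\omega_{\tau}$ and some~$\nu_{\tau'}$, then~$U = 0$ on the boundary. In the other cases, both characters are trivial on~$\OL_{F,\p}^{\times}$, because~$\bm$ is balanced. By class field theory, $\sU$ and~$\sV$ then define Galois characters which are unramified at~$\p$, and their sum is an attached determinant. If~$b$ vanishes on~$\Sigma_{\p}$, the formula for~$x$ divisible by~$\p$ shows that the first character sends~$\Frob_{\p}$ to~$\sU_{\p}$. If~$a$ vanishes on~$\Sigma_{\p}$, the second sends it to~$\sV_{\p}$. For the trivial coefficient system both statements apply, so the Frobenius polynomial is~$t^2 - T_{\p}t + \dia{\p}$. For~$\bm \ne 1$, one applies and the other operator at~$\p$ is zero. In each case~$U$ is a root of the Frobenius polynomial.
\end{proof}

Fix a commutative algebra~$\HH$ of Hecke operators away from~$p$ which contains the~$T_{\q}$ and~$\dia{\q}$. An~$\HH[U]$-module is \emph{basic} if it is a subquotient of some~$\Lambda/\varpi$ as in Lemma~\ref{lemma:classical}, or of one of the modules attached to monomials in Lemma~\ref{lemma:boundary}. Basic modules are ordinary. Let~$\ell(N) \le \infty$ be the least length of a filtration of~$N$ with basic graded pieces. If~$N' \to N \to N''$ is exact, then
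$$\ell(N) \le \ell(N') + \ell(N'').$$
We say that~$\ell(N)$ is \emph{bounded} when it has a bound which depends only on~$g$.

\section{Degree zero}

\begin{proof}[Proof of Theorem~\ref{theorem:zero}]
Let~$\mathcal{M} \supset M$ be the module of sections of the same sheaf over the ordinary locus. Write~$\sU = \sU_{\p}$ and~$\sV = \sV_{\p}$. For~$y \in M$ we have~$\sU^2 y = \sU T_{\p} y - \dia{\p} y$. So the map
$$\gamma: M[U] \to \mathcal{M}, \qquad x + Uy \mapsto x + \sU y,$$
is Hecke equivariant and carries~$U$ to~$\sU$.

If~$x + Uy \in \ker \gamma$, then~$y$ lies in~$M_0 = \{ y \in M : \sV y \in M \}$. For~$y \in M_0$,
$$\sV^2 y = T_{\p} \sV y - \dia{\p} y \in M.$$
Thus~$\sV$ preserves the finite module~$M_0$. It is injective because~$\sU \sV = \dia{\p}$, and so it is bijective on~$M_0$. By~\eqref{eq:constant}, restriction to~$C$ is injective on~$M_0$. (A similar use of a partial Frobenius appears in~\cite{DDW}.) In the cuspidal case it follows that~$\gamma$ is injective. In the other case, $M[U]$ injects into~$\gamma(M[U]) \oplus H^0(C,\omega/\varpi^m)[U]$. By Lemma~\ref{lemma:boundary} and Proposition~\ref{prop:key}(1), it remains to prove that~$\gamma(M[U])$ is ordinary.

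Put~$k' = k$ in the cuspidal case, and~$k' = (1,\ldots,1)$ in the other. Then~$k'$ is a combination of the weights of the~$E_{\tau}$ with the positive rational coefficients
$$\frac{k'_{\tau^-}}{n_{\tau}} + \frac{k'_{\tau^{--}}}{n_{\tau} n_{\tau^-}} + \cdots.$$
A large~$p$-power of~$E_{\tau}$ has a canonical lift modulo~$\varpi^m$. Hence, for sufficiently divisible~$N$, a product of such lifts is a section~$E$ of~$\lambda^{Nk'}/\varpi^m$ whose non-vanishing locus is the ordinary locus.

Multiplication by~$E$ commutes with the Hecke operators away from~$p$. It also commutes with~$\sU$: where~$\ker \psi$ is \'etale and~$\tau \in \Sigma_{\p}$, apply the functoriality of~$h_{\tau}$ to~$\psi$ and that of~$h'_{\tau}$ to~$\varpi_{\p} \psi^{-1}$. For~$N$ large, $E \cdot \gamma(M[U])$ consists of holomorphic sections, and~$U = \sU$ modulo~$\varpi^m$ in the new weight. All holomorphic sections then lift to characteristic zero. For cusp forms this is Fact~\ref{fact:X}(3). In parallel weight it follows from the ampleness of~$\omega$ on the minimal compactification of the Deligne--Pappas model, as in~\cite{DW,DDW}. Since~$U$ is invertible on~$\gamma(M[U])$, Lemma~\ref{lemma:classical} applies.
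\end{proof}

\section{Doubling in all degrees} \label{section:doubling}

\subsection{Functions on the~\texorpdfstring{$\p$}{p}-torsion}
Away from~$C$, let~$\cA$ be the algebra of functions on~$A[\p]$. Near a point where~$C$ has equation~$z_1 \cdots z_n = 0$, the scheme~$A[\p]$ is a disjoint union of Kummer torsors under its multiplicative subgroup. Each torsor has a basis of eigenfunctions whose~$p$th powers are units times monomials in the~$z_j$. We normalize the exponents to lie in~$[0,p)$, and use these bases to extend~$\cA$ to a vector bundle on~$X$. In characteristic zero, this is the integral closure of~$\OL_X$.

On~$Y$, let~$H = A_0[\p]/\ker \psi \subset A_1[\p]$. It is \'etale or multiplicative near the boundary, and so extends to a finite flat group scheme on~$Y$. Pullback by~$\psi$ is the composite of restriction and inflation,
$$\pi_1^* \cA \to \OL_H \to \pi_0^* \cA(R).$$
The first map is regular along the boundary. By our normalization, the poles of the second have order strictly less than that of~$\pi_0^*C$, which is why we allowed the twist by~$R$. Thus~$\cA$ is a coefficient system.

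Index the blocks of~$\Sigma_{\p}$ by~$i \in \Z/f$, and let~$\chi_i$ be the corresponding characters of~$\F_q^{\times}$. For non-empty~$B \subset \Z/f$, let~$\cA_B$ be the eigenspace of the augmentation ideal of~$\cA$ for the character~$\prod_{i \in B} \chi_i^{p-1}$. Let~$\cA_{\emptyset} = \OL_X$. We put
$$\cE = \cA_{\Z/f},$$
the bundle of~$\F_q^{\times}$-invariant functions which vanish at the origin.

By Raynaud~\cite{Raynaud}, the~$\chi_i$-eigenspaces~$\cN_i$ of the augmentation ideal of~$\OL_H$ are line bundles, with local generators satisfying~$y_i^p = c_i y_{i+1}$. The monomials in the~$y_i$ with exponents at most~$p-1$ form a basis of~$\OL_H$. The same holds for the Cartier dual~$H^{\vee}$. So the map~$\theta$ for~$\cA_B$ factors through the line bundle~$\cN_B = \bigotimes_{i \in B} \cN_i^{p-1}$.

\begin{prop} \label{prop:doubling}
For every~$i$, there is an~$\HH[U]$-linear injection
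$$H^i(\Xbar, \omega \otimes \cL)[U] \hookrightarrow H^i_{\ord}(\cL \otimes \cE/\varpi).$$
\end{prop}

\begin{proof}
In characteristic zero, the sections of~$\cB = \pi_{0*} \OL_Y$ are functions~$x$ on the set of lines~$L \subset A[\p]$. We claim that
$$\iota(x)(Q) = \sum_{L \not\ni Q} x(L)$$
defines an isomorphism~$\iota: \cB \to \cE$. Both sheaves are reflexive, so we may check this in codimension one. In characteristic zero, both consist of the integral functions on the set of lines, and~$\iota(x) = \Tr(x) - x$ is invertible. Next let~$O$ be the strict henselization at a generic point of~$\Xbar$. There~$\cB = O \times \cB'$, where~$\cB'$ is the algebra of the~$\mu_p^f$-torsor of splittings of~$A[\p]$. It is graded by the characters of~$\mu_p^f$, so~$\Tr \cB' = qO$. Also~$\cE = qO \times \cB'$, where the first coordinate is the value at the non-zero points of~$\mu_p^f$. We have~$\iota(x_0,x') = (\Tr x', x_0 + \Tr x' - x')$. The preimage of~$(qy_0,y')$ is given by
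$$x_0 = (1-q) y_0 + q^{-1} \Tr y', \qquad x' = x_0 + q y_0 - y',$$
which is integral. This proves the claim.

Put~$\Omega_a = \pi_a^*(\omega \otimes \cL)$, and use~$\psi^*$ to regard~$\Omega_1 = u \Omega_0$ as a subsheaf of~$\Omega_0$, where~$u = \prod u_{\tau}$. By Fact~\ref{fact:Y}(3), the complexes~$R\pi_{a*} \Omega_b$ are torsion-free sheaves. Identities between maps of these complexes may therefore be checked in characteristic zero. Moreover,~$\iota$ identifies~$R\Gamma(X,\omega \otimes \cL \otimes \cE)$ with~$R\Gamma(Y,\Omega_0)$.

The value of~$\prod y_i^{p-1}$ at a non-zero point of~$H$ is~$\prod c_i$, which generates the Fitting ideal of~$\omega_H$. Since~$H$ is the kernel of the isogeny dual to~$\psi$, this ideal is~$(q/u)$. Thus~$\Omega_1 \otimes \cN_{\Z/f} = q \Omega_0$. Inflation followed by the saving trace is the map~$q^{-1} \iota$ on~$\pi_{0*}(q\Omega_0)$. It follows that~$U$ is induced by the map~$\pi_{0*} \Omega_0 \to \pi_{1*} \Omega_0$ with formula
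$$(U\Phi)(A_0 \to A_1) = q^{-1} \sum_{L \ne H} \Phi(A_1 \to A_1/L).$$

Let~$j_a: R\Gamma(X,\omega \otimes \cL) \to R\Gamma(Y,\Omega_0)$ be induced by~$\pi_a^*$. The formula gives~$Uj_0 = j_1$. On~$\pi_{0*} \Omega_1$, it expresses~$U$ as the saving trace followed by~$\pi_1^*$, minus the Atkin--Lehner map~$\Phi \mapsto q^{-1} \Phi(A_1 \to A_1/H)$. Since~$A_1/H = A_0/A_0[\p]$, we obtain
$$U j_1 = j_1 T_{\p} - j_0 \dia{\p}.$$
These identities hold in the derived category, and so persist modulo~$\varpi$. Hence~$x + Uy \mapsto j_0 x + j_1 y$ is~$\HH[U]$-linear. Its image lies in the ordinary part, as~$U$ is invertible on the source.

Finally, summation over the fibres of~$\pi_a$ gives integral maps~$t_a: \pi_{a*} \Omega_0 \to \omega \otimes \cL$. Indeed,~$t_0$ is the usual trace and~$t_1$ is the saving trace for~$\pi_1$. We have~$t_0 j_0 = t_1 j_1 = q+1$ and~$t_0 j_1 = q T_{\p}$. Modulo~$\varpi$, the matrix~$(t_a j_b)$ is therefore triangular and unipotent, which proves injectivity.
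\end{proof}

\subsection{From~\texorpdfstring{$\cE$}{E} to monomials}
We now work modulo~$\varpi$. In this subsection, $\omega_i, \nu_i, u_i, v_i$ refer to the last embedding of the~$i$th block. The filtration used below is a version of the dicing argument of~\cite{DKS}. What has to be checked is that it is compatible with~$U$.

\begin{prop} \label{prop:dicing}
One has
$$\ell\big(H^*_{\ord}(\cL \otimes \cE/\varpi)\big) \le \sum_{B_+ \sqcup B_- = \Z/f} \ell\Big(H^*_{\ord}\big(\cL \otimes \prod_{i \in B_+} \omega_i^{p-1} \prod_{i \in B_-} \nu_i^{p-1}\big)\Big).$$
The monomials on the right are balanced and different from~$1$.
\end{prop}

\begin{proof}
The last sentence is clear. The bundle~$\cL$ plays no role, and we omit it. The inclusions of subbundles
$$\omega_i^{-1} \subset \mathrm{Lie}(A)[\p], \qquad \nu_i \subset H^1(A,\OL_A)[\p] = \Hom(A[\p],\mathbf{G}_a)$$
give an invariant derivation~$\partial_i: \cA \to \cA \otimes \omega_i$ and an additive function~$\xi_i: \nu_i \to \cA$. Both are functorial. Both extend over~$C$, where~$\partial_i$ is diagonal in our basis and~$\xi_i$ is constant on each torsor.

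On the reduced scheme~$\{v_i = 0\} \subset \Ybar$, the derivation~$\partial_i$ of~$A_1$ is tangent to~$H$, because it is generically~$u_i^{-1} \psi_* \partial_i$. It vanishes nowhere, so it is a Raynaud generator for~$H^{\vee}$. Similarly, on~$\{u_i = 0\}$ the function~$\xi_i$ of~$A_0$ is generically~$v_i^{-1} \psi^* \xi_i$. It therefore factors through~$H$ and generates~$\cN_i$. For~$i \in B$, the monomial bases of~$\OL_{H^{\vee}}$ and~$\OL_H$ now give isomorphisms
\begin{equation} \label{eq:raynaud}
\begin{aligned}
\partial_i^{p-1} &: \cN_B \to \cN_{B \setminus i} \otimes \pi_1^* \omega_i^{p-1} && \text{on } \{v_i = 0\}, \\
\xi_i^{p-1} &: \cN_{B \setminus i} \otimes \pi_0^* \nu_i^{p-1} \to \cN_B && \text{on } \{u_i = 0\}.
\end{aligned}
\end{equation}
Here and below, if~$B = \{i\}$, then~$\partial_i^{p-1}$ is followed by evaluation at the origin.

Given a partition~$\Z/f = B \sqcup B_+ \sqcup B_-$, put~$v = \prod_{j \in B_-} v_j$. Let~$\mathcal{J}$ be the quotient of the ideal~$(v) \subset \OL_{\Ybar}$ by~$\sum_{j \in B_+} (v v_j)$. By Fact~\ref{fact:Y}(1), it is a line bundle on the locus where~$v_j = 0$ for~$j \in B_+$ and~$u_j = 0$ for~$j \in B_-$. Put
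$$\cF = \cA_B \otimes \prod_{B_+} \omega_j^{p-1} \prod_{B_-} \nu_j^{p-1}, \qquad
\cG = \mathcal{J} \otimes \cN_B \otimes \prod_{B_+} \pi_1^* \omega_j^{p-1} \prod_{B_-} \pi_0^* \nu_j^{p-1}.$$
Then~$\theta$ factors as~$\pi_1^* \cF \to \cG \to \pi_0^* \cF(R)$. The first map is restriction times~$v^{p-1}$, and the second is inflation times~$\prod_{B_+} u_j^{p-1}$. Correspondingly~$U = \beta \alpha$, where
$$H^*(\Xbar, \omega \otimes \cF) \xrightarrow{\ \alpha \ } H^*(\Ybar, \pi_1^* \omega \otimes \cG) \xrightarrow{\ \beta \ } H^*(\Xbar, \omega \otimes \cF).$$
Hence~$\alpha$ identifies~$H^*_{\ord}(\cF)$ with the summand of the middle group on which~$\alpha \beta$ is invertible.

Take~$i \in B$, and define~$\cF_{\pm}$ and~$\cG_{\pm}$ by moving~$i$ to~$B_{\pm}$. By~\eqref{eq:raynaud}, $\cG_- \cong v_i \cG$ and~$\cG/v_i \cG \cong \cG_+$. This gives an exact sequence
$$0 \to \cG_- \to \cG \to \cG_+ \to 0.$$
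It is compatible, on both sides of the factorization of~$\theta$, with the morphisms
$$\xi_i^{p-1}: \cF_- \to \cF, \qquad \partial_i^{p-1}: \cF \to \cF_+.$$
Two of the four compatibilities hold by definition. The other two are the identities~$\psi^* \xi_i = v_i \xi_i$ and~$\psi_* \partial_i = u_i \partial_i$. The two maps induced on the cohomology of~$\Ybar$ therefore commute with~$\alpha \beta$, and
$$H^*_{\ord}(\cF_-) \to H^*_{\ord}(\cF) \to H^*_{\ord}(\cF_+)$$
is exact. Start with~$B = \Z/f$ and repeat until~$B$ is empty.
\end{proof}

\section{The ordinary cohomology of monomials} \label{section:monomials}

This section proves the following result.

\begin{prop} \label{prop:monomial}
For all~$\cL$ and all balanced monomials~$\bm \ne 1$, the length~$\ell(H^*_{\ord}(\cL \otimes \bm))$ is bounded.
\end{prop}

\subsection{Changing the weight at~\texorpdfstring{$\p$}{p}}
When~$\cL$ is fixed, we abbreviate~$H^i_{\ord}(\cL \otimes \cF)$ to~$H^i(\cF)$. Since~$u_{\tau} v_{\tau} = 0$ on~$\Ybar$, we have~$H^*(\bm) = 0$ whenever~$\bm$ is divisible by some~$\omega_{\tau} \nu_{\tau}$. We call the remaining monomials \emph{pure}, and write~$x_{\tau} = a_{\tau} + b_{\tau}$ for their exponents. A pure monomial is \emph{full} if all~$x_{\tau} \ge 1$. Its \emph{type} is then the set~$J = \{\tau : b_{\tau} > 0\}$. The \emph{minimal} monomial~$\bs_J$ is the full monomial of type~$J$ with all~$x_{\tau} = 1$.

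\begin{lemma} \label{lemma:moves}
Let~$\bm$ be pure, and equal to~$\bn \omega_{\tau}$ or~$\bn \nu_{\tau}$ for a monomial~$\bn$. Put~$\bm_+ = \bn \omega_{\tau^-}^{n_{\tau}}$ and~$\bm_- = \bn \nu_{\tau^-}^{n_{\tau}}$.
\begin{enumerate}
\item If~$x_{\tau} \ge 2$, there is a long exact sequence
$$\cdots \to H^i(\bm_-) \to H^i(\bm) \to H^i(\bm_+) \to H^{i+1}(\bm_-) \to \cdots.$$
If moreover~$x_{\tau^-} \ge 1$, then only one of~$\bm_{\pm}$ is pure, and it has the same cohomology as~$\bm$.
\item If~$x_{\tau} = 1$ and~$x_{\tau^-} = 0$, then~$H^*(\bn \omega_{\tau}) \cong H^*(\bm_+)$ and~$H^*(\bn \nu_{\tau}) \cong H^*(\bm_-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case~(1), one of~$\bn \omega_{\tau}$ and~$\bn \nu_{\tau}$ is~$\bm$, and the other is not pure. So~\eqref{eq:hodge} gives~$H^*(\bm) \cong H^*(\bn \otimes \cH_{\tau})$. Now apply~\eqref{eq:conj}.

In case~(2), we have~$\tau^- \ne \tau$. Consider the injections~$h_{\tau}: \bn \omega_{\tau} \to \bm_+$ and~$h'_{\tau}: \bm_- \to \bn \nu_{\tau}$. After tensoring with~$\omega \otimes \cL$, their cokernels are line bundles on~$Z_{\tau}$. By Fact~\ref{fact:X}(4), both have degree~$(n_{\tau} - 1) - n_{\tau} = -1$ on the fibres of the~$\PP^1$-bundle~$Z_{\tau}$. They therefore have no cohomology.
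\end{proof}

Part~(2) is a cohomological form of the argument by which Diamond and Kassaei~\cite{DK} divide by partial Hasse invariants.

Define the \emph{height} of a monomial to be~$\sum x_{\tau}/k_{\tau}$. Since~$n_{\tau} k_{\tau} > k_{\tau^-}$, the monomials~$\bm_{\pm}$ have strictly greater height than~$\bm$. They are balanced if~$\bm$ is.

\begin{lemma} \label{lemma:fill} \leavevmode
\begin{enumerate}
\item If~$\bm \ne 1$ is pure and balanced, then~$\ell(H^*(\bm)) \le \sum \ell(H^*(\bm'))$, where the sum is over at most~$2^d$ full balanced monomials~$\bm'$ whose height is at least that of~$\bm$.
\item For full, balanced, non-minimal~$\bm$, the module~$H^*(\bm)$ depends only on the type of~$\bm$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on the number of vanishing exponents, and may assume that there is at least one. As long as all exponents are at most~$1$, Lemma~\ref{lemma:moves}(2) applies at some~$\tau$. It preserves the cohomology and the number of vanishing exponents, and it raises the height. So after finitely many steps some~$x_{\tau} \ge 2$.

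Now apply Lemma~\ref{lemma:moves}(1) successively at~$\tau, \tau^-, \tau^{--}, \ldots$. Each step is an isomorphism and makes the next exponent at least~$2$, until the next exponent is zero. That step gives a long exact sequence with two monomials, each having one vanishing exponent fewer. Note that these applications of Lemma~\ref{lemma:moves}(1) never change whether~$\omega_{\tau'}$ or~$\nu_{\tau'}$ occurs at an embedding~$\tau'$ whose exponent was already positive.

(2) Call~$x_{\tau} - 1$ the excess at~$\tau$. By Lemma~\ref{lemma:moves}(1), one unit of excess at~$\tau$ can be replaced by~$n_{\tau}$ units at~$\tau^-$ without changing the type or the cohomology. We may thus move all the excess to one fixed embedding, where it is positive. Sending one unit around the cycle increases it by~$q-1$. Finally, the condition of being balanced determines it modulo~$q-1$.
\end{proof}

\subsection{Changing the weight away from~\texorpdfstring{$\p$}{p}}
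Put~$\Sigma' = \Sigma \setminus \Sigma_{\p}$ and~$\lambda' = \prod_{\tau \in \Sigma'} \lambda_{\tau}^{k_{\tau}}$. The next lemma is the weight shifting of~\cite{ERX0,RX}, restricted to~$\Sigma'$ so that it commutes with~$U$.

\begin{lemma} \label{lemma:away}
Fix a monomial~$\bm$ and a sign. Suppose that, for every~$\cL$, the length~$\ell(H^*_{\ord}(\cL \lambda'^{\pm N} \otimes \bm))$ is bounded for all sufficiently large and divisible~$N$. Then~$\ell(H^*_{\ord}(\cL \otimes \bm))$ is bounded for every~$\cL$.
\end{lemma}

The threshold for~$N$ may depend on~$\cL$ and on the level.

\begin{proof}
For~$S \subset \Sigma'$, let~$W \subset \Xbar$ be cut out by arbitrary positive powers of the~$E_{\tau}$ for~$\tau \in S$. Its two pullbacks to~$\Ybar$ agree. Its equations remain a regular sequence there, since by Serre--Tate theory the deformation spaces are products over the primes above~$p$. Thus~$U$ acts on the cohomology of~$(\omega \otimes \cL \otimes \bm)|_W$. We prove by descending induction on~$S$ that the ordinary part has bounded length, for all~$\cL$ and all such~$W$. The case~$S = \emptyset$ is the lemma.

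On~$Z_{\tau}$ the filtrations~\eqref{eq:hodge} and~\eqref{eq:conj} coincide, which trivializes~$\lambda_{\tau^-}^{n_{\tau}} \lambda_{\tau}$. For~$\tau \in S$, a large~$p$-power of this trivialization extends canonically to~$W$, compatibly with all our operators. The weights of the bundles
$$\lambda_{\tau^-}^{n_{\tau}} \lambda_{\tau} \quad (\tau \in S), \qquad \lambda_{\tau^-}^{n_{\tau}} \lambda_{\tau}^{-1} \quad (\tau \in \Sigma' \setminus S)$$
form a basis of~$\Q^{\Sigma'}$, because their determinant is, up to sign, a product of numbers~$\mathrm{N}\p' \pm 1$.

Hence, for sufficiently divisible~$N$, one passes from~$\cL|_W$ to~$\cL \lambda'^{\pm N}|_W$ by an isomorphism and at most~$g$ injections, each in one direction or the other. Each injection is multiplication by a power of some~$E_{\tau}$ with~$\tau \notin S$, so its cokernel is covered by the inductive hypothesis. On the other hand, the Koszul complex resolves~$\cL \lambda'^{\pm N}|_W$ by~$2^{|S|}$ bundles~$\cL_i \lambda'^{\pm N}$, with~$\cL_i$ independent of~$N$. The hypothesis applies to all of these once~$N$ is large and divisible enough.
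\end{proof}

\subsection{Concentration in one degree}
Number~$\Sigma_{\p}$ as~$\{1,\ldots,d\} = \Z/d$, so that~$\tau^- = \tau - 1$. For~$0 \le 2j \le d$, put~$J_j = \{2,4,\ldots,2j\}$.

\begin{lemma} \label{lemma:vanishing}
Proposition~\ref{prop:monomial} holds for the full, balanced, non-minimal monomials whose type is~$J_j$ or its complement.
\end{lemma}

\begin{proof}
\emph{Step 1: the support of~$\theta$.} For a full monomial of type~$J$, the map~$\theta$ is killed by the ideal of~$Y_J$. At a generic point of~$Y_J$, the map~$\psi^*$ has rank one on~$\cH_{\tau}$. By~\eqref{eq:hodge}, its kernel is~$\omega_{\tau}$ if~$\tau \in J$, and its image is~$\omega_{\tau}$ if~$\tau \notin J$. By~\eqref{eq:conj}, its kernel is~$\nu_{\tau^-}^{n_{\tau}}$ if~$\tau^- \notin J$, and its image is~$\nu_{\tau^-}^{n_{\tau}}$ if~$\tau^- \in J$. Therefore
$$\pi_1(Y_J) \subset Z' = \bigcap_{\tau \in J, \ \tau^- \notin J} Z_{\tau}, \qquad \pi_0(Y_J) \subset Z'' = \bigcap_{\tau \notin J, \ \tau^- \in J} Z_{\tau}.$$
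For the types in the lemma, both strata have codimension~$j$. We have~$Z' = Z_{J_j}$ for the type~$J_j$, and~$Z'' = Z_{J_j}$ for its complement.

Put~$\mathcal{V} = \omega \otimes \cL \otimes \bm$. It follows that~$U$, acting on~$H^i(\Xbar,\mathcal{V})$, factors through each of the groups
\begin{equation} \label{eq:factor}
H^i(Z', \mathcal{V}), \qquad H^{i-j}(Z'', \mathcal{V} \otimes \det N_{Z''/\Xbar}).
\end{equation}
For the second, note that any morphism to~$\mathcal{V}$ from the direct image of a complex on~$Z''$ factors through the upper shriek restriction of~$\mathcal{V}$ to~$Z''$.

\emph{Step 2: an ample bundle on the base.} Suppose that~$j \ge 1$. The stratum~$Z = Z_{\{1,\ldots,2j\}}$ is cut out in~$Z_{J_j}$ by~$h_1, h_3, \ldots, h_{2j-1}$. On a fibre~$(\PP^1)^j$ of~$Z_{J_j} \to B_{J_j}$, these are sections of bundles of non-negative multidegree, and the~$i$th has positive degree on the~$i$th factor. They therefore have a common zero, and~$Z \to B_{J_j}$ is surjective.

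On~$Z$ we have~$\lambda_{\tau} \cong \lambda_{\tau-1}^{-n_{\tau}}$ for~$1 \le \tau \le 2j$. So~$\prod_{\tau \le 2j} \lambda_{\tau}^{k_{\tau}}$ is the power of~$\lambda_0 = \lambda_d$ with exponent
$$\sum_{i=1}^{j} n_1 \cdots n_{2i-1} (n_{2i} k_{2i} - k_{2i-1}) > 0.$$
If~$2j = d$, then~$\lambda_d$ is torsion on~$Z$. In either case, the ample bundle~$\lambda^k|_Z$ agrees up to torsion with the restriction of a bundle
$$\mathcal{P} = \lambda' \prod_{2j < \tau \le d} \lambda_{\tau}^{k'_{\tau}}, \qquad k'_{\tau} > 0.$$
By Fact~\ref{fact:X}(4), $\mathcal{P}|_{Z_{J_j}}$ comes from a line bundle on~$B_{J_j}$. That bundle becomes ample on~$Z$. Hence the surjection~$Z \to B_{J_j}$ is finite, and the bundle is ample. For any fixed vector bundle~$\mathcal{W}$, Serre vanishing on~$B_{J_j}$ now gives
\begin{equation} \label{eq:serre}
H^i(Z_{J_j}, \mathcal{W} \otimes \mathcal{P}^N) = 0 \qquad \text{for } i > j \text{ and } N \gg 0.
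\end{equation}
For~$j = 0$, put~$\mathcal{P} = \lambda^k$.

\emph{Step 3: lifting.} Choose a full monomial~$\bm_0$ of the given type with all exponents divisible by~$2(q-1)$. Use the sign~$+$ for the type~$J_j$, and the sign~$-$ for its complement. Let~$N$ be large and divisible by~$q-1$. By~\eqref{eq:lift}, the coefficient system
$$\cF = \cL \otimes \bm_0 \otimes \mathcal{P}^{\pm N}$$
is~$\cL \lambda'^{\pm N}$ times a full, balanced, non-minimal monomial of that type. By Lemmas~\ref{lemma:fill}(2) and~\ref{lemma:away}, it suffices to bound~$\ell(H^*_{\ord}(\cF))$. Also by~\eqref{eq:lift}, $\cF$ is the reduction of some~$\lambda^r$ satisfying the hypotheses of Lemma~\ref{lemma:classical} with~$m = 1$.

Let~$j \ge 1$. For the type~$J_j$, the first group in~\eqref{eq:factor} vanishes for~$i > j$ by~\eqref{eq:serre}, and the second vanishes for~$i < j$. For the complementary type, the first group vanishes for~$i > g - j = \dim Z'$. The second is Serre dual to a group of the form~$H^{g-i}(Z_{J_j}, \mathcal{W} \otimes \mathcal{P}^N)$, so it vanishes for~$i < g-j$. In both cases~$H^*_{\ord}(\cF)$ lies in a single degree~$i$. Hence~$\Lambda = H^i_{\ord}(\lambda^r)$ is torsion-free and~$H^*_{\ord}(\cF) = \Lambda/\varpi$, which is basic.

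Let~$j = 0$. For the type~$\Sigma_{\p}$, Fact~\ref{fact:X}(3) and Serre duality show that the cohomology lies in degree~$g$, and we conclude in the same way. For the type~$\emptyset$, the cohomology of~$\omega \otimes \cF(-C)$ lies in degree zero, so its ordinary part is basic. The contribution of the boundary is basic by definition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:monomial}]
\emph{Full non-minimal monomials.} We use induction on the size of the type. Lemma~\ref{lemma:vanishing} covers at least one type of each size, and it covers all types if~$d \le 2$. So let~$d \ge 3$. It suffices to show that, if~$J$ contains neither~$\tau$ nor~$\tau^-$ and the type~$J$ has bounded length, then the type~$J \cup \{\tau\}$ has bounded length exactly when the type~$J \cup \{\tau^-\}$ does.

Choose a pure monomial~$\bn$ with exponent zero at~$\tau$ and~$\tau^-$, and with large exponents elsewhere, involving~$\nu$ exactly at~$J$. We can arrange that~$\bn \omega_{\tau}$ is balanced. By Lemma~\ref{lemma:moves}(2),
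$$H^*(\bn \omega_{\tau}) \cong H^*(\bn \omega_{\tau^-}^{n_{\tau}}).$$
Each side has one vanishing exponent. By the proof of Lemma~\ref{lemma:fill}(1), the left side lies in a long exact sequence with non-minimal monomials of types~$J$ and~$J \cup \{\tau^-\}$. The right side lies in one with types~$J$ and~$J \cup \{\tau\}$. This gives the required equivalence.

All minimal monomials have the same height. By Lemma~\ref{lemma:fill}(1), the proposition now holds for every balanced monomial of strictly greater height, and it remains to treat the~$\bs_J$, assuming that they are balanced.

\emph{Minimal monomials.} By Lemma~\ref{lemma:away}, we may replace~$\cL$ by~$\cL \lambda'^N$ with~$N \gg 0$. Form the tensor product, over~$\tau \in \Sigma_{\p}$, of the complexes~$h_{\tau}: \omega_{\tau} \to \omega_{\tau^-}^{n_{\tau}}$, placed in degrees~$0$ and~$1$. Its term in degree zero is~$\bs_{\emptyset}$, and its other terms are sums of balanced monomials of greater height. Its only cohomology sheaf is a line bundle on~$Z_{\Sigma_{\p}}$, in degree~$d$. On this stratum the~$\lambda_{\tau}$ for~$\tau \in \Sigma_{\p}$ are torsion, so~$\lambda'$ is ample. After our twist, the hypercohomology is therefore concentrated in degree~$d$. It follows that~$\ell(H^i(\bs_{\emptyset}))$ is bounded for~$i \ne d$.

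For~$\tau \notin J$, write~$\bs_J = \bn \omega_{\tau}$. By~\eqref{eq:conj} and the case of greater height, $\ell(H^*(\bn \otimes \cH_{\tau}))$ is bounded. So the connecting map of~\eqref{eq:hodge},
$$H^{i}(\bs_{J \cup \{\tau\}}) \to H^{i+1}(\bs_J),$$
has kernel and cokernel of bounded length. Hence~$\ell(H^i(\bs_J))$ is bounded for~$i \ne d - |J|$. For~$i = d - |J|$, it differs by a bounded amount from~$\ell(H^0(\bs_{\Sigma_{\p}}))$.

For~$\bs_{\Sigma_{\p}} = \prod \nu_{\tau}$, the map~$\theta$ vanishes where~$\ker \psi$ is \'etale, so~$U = \sV_{\p}$ on sections. By~\eqref{eq:constant}, $H^0(\bs_{\Sigma_{\p}})$ injects into the cohomology of the boundary. It is therefore basic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(1) and~(2)]
By Propositions~\ref{prop:doubling}, \ref{prop:dicing} and~\ref{prop:monomial}, there is a~$c_0$ depending only on~$g$ such that
\begin{equation} \label{eq:bound}
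\ell\big(H^*(\Xbar, \omega \otimes \cL)[U]\big) \le c_0.
\end{equation}
The module~$M = H^*(X,\omega \otimes \cL/\varpi^m)$ has a filtration whose~$m$ graded pieces are subquotients of~$H^*(\Xbar,\omega \otimes \cL)$. So~$\ell(M[U]) \le c_0 m$. Apply Proposition~\ref{prop:key}(2), and take~$c = 2c_0$.
\end{proof}

\section{Galois deformations}

The bound~\eqref{eq:bound} does not depend on the level. This lets us use the patching method of~\cite{CG} in the way proposed in~\cite{ERX}.

\begin{proof}[Proof of Theorem~\ref{theorem:main}(3)]
By part~(1), the ideal~$\m$ is determined by the Hecke operators away from~$p$. By part~(2), applied at each prime above~$p$, the representation~$\rhobar$ is unramified above~$p$. It is irreducible, so it occurs in no boundary module. By~\eqref{eq:bound} it comes from a cusp form, and it is therefore totally odd. Let~$s$ be the number of primes dividing~$\n p$.

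\emph{Auxiliary primes.} By~\cite[Proposition~3.2.5]{Kisin}, there are sets~$Q_n$ of primes~$v \nmid \n p$, of a fixed size~$b$, with the following properties. Each~$v \in Q_n$ has~$\mathrm{N}v \equiv 1 \bmod p^n$, and~$\rhobar(\Frob_v)$ has distinct eigenvalues. The fixed determinant deformation ring unramified outside~$\n p Q_n$, framed at the primes dividing~$\n p$, is generated by~$b + s - 1 - g$ elements over the tensor product of the local lifting rings.

Let~$R_n$ be the deformation ring of~$\rhobar$ on~$\F$-algebras, with determinant~$\det \rhobar$, for deformations unramified outside~$\n Q_n$. Modulo~$\varpi$, the fixed determinant lifting rings away from~$p$ have dimension~$3$ \cite[Theorem~2.5]{Shotton}, and so do the unramified lifting rings above~$p$. Hence all the rings~$R_n[[y_1,\ldots,y_{4s-1}]]$ are quotients of one complete Noetherian local ring~$R_{\infty}$ with
\begin{equation} \label{eq:dim}
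\dim R_{\infty} = b - g + (4s-1).
\end{equation}

Let~$\Delta_n \cong (\Z/p^n)^b$ be a quotient of~$\prod_{v \in Q_n} (\OL_F/v)^{\times}$. Let~$K_1(Q_n) \subset K_0(Q_n)$ be the kernel of the map to~$\Delta_n$ given by the ratio of the diagonal entries. The cover~$X_1(Q_n) \to X_0(Q_n)$ is \'etale with group~$\Delta_n$. This includes the boundary, since the two levels have the same central and unipotent elements.

Let~$\HH_n$ be generated by the~$T_{\q}$ and~$\dia{\q}$ for~$\q \nmid \n p Q_n$, by~$\Delta_n$, and by the operators~$U_{v,\pi}$ attached to the uniformizers~$\pi$ at~$v \in Q_n$. Choosing an eigenvalue of each~$\rhobar(\Frob_v)$ gives a maximal ideal~$\m_n$. As these eigenvalues are distinct, the usual calculation in the Iwahori--Hecke algebra gives
\begin{equation} \label{eq:old}
H^*(X_0(Q_n),\omega/\varpi^m)_{\m_n} \cong H^*(X,\omega/\varpi^m)_{\m}
\end{equation}
for every~$m$ (see~\cite[\S5]{ERX} and~\cite{KT}). The~$\OL$-dual of~$R\Gamma(X_1(Q_n),\omega)_{\m_n}$ is represented by a minimal complex~$P_n$ of finite free~$\OL[\Delta_n]$-modules in homological degrees~$[0,g]$. By~\eqref{eq:old}, the ranks of its terms do not depend on~$n$.

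Let~$N_n$ be the direct sum of the groups~$H_*(P_n \otimes \F[\Delta_n/p^a])$ for~$a \le n$. These are dual to the weight one cohomology of the intermediate covers. We claim that there are ideals~$\mathfrak{a}_n \subset \HH_n$, and an exponent~$c'$ independent of~$n$, such that
$$\mathfrak{a}_n^{c'} N_n = 0, \qquad R_n \twoheadrightarrow \HH_n/\mathfrak{a}_n.$$
Indeed, apply~\eqref{eq:bound} to each intermediate cover, with~$\HH = \HH_n$, at each prime above~$p$. Direct sums of ordinary modules are ordinary. So Proposition~\ref{prop:key}(2) gives, modulo an ideal of bounded nilpotence degree, a determinant unramified above~$p$. It comes from a deformation of~$\rhobar$ by~\cite[Theorem~2.22]{Chenevier}. The~$\dia{\q}$ factor through a finite group which does not depend on~$n$. We may therefore enlarge the ideal so that the deformation has determinant~$\det \rhobar$. On basic modules coming from cusp forms, $U_{v,\pi}$ satisfies the characteristic polynomial of the Frobenius lift attached to~$\pi$, by Fact~\ref{fact:classical}. We may enlarge the ideal to contain these relations as well. By Hensel's lemma, the~$U_{v,\pi}$ then lie in the image of~$R_n$, and so do their ratios, which generate~$\Delta_n$. This proves the claim.

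\emph{Patching.} Put~$S_{\infty} = \OL[[\Z_p^b]]$, and fix a non-principal ultrafilter on the set of~$n$. Take the ultralimit of the~$P_n$ modulo each open ideal of~$S_{\infty}$, and then the inverse limit. This gives a complex~$P_{\infty}$ of finite free~$S_{\infty}$-modules in degrees~$[0,g]$. A sequence of Hecke operators on the~$P_n$ gives an endomorphism of~$P_{\infty}$, up to homotopy.

Let~$\T_{\infty}$ be the image of~$\prod_n \HH_n$ in the endomorphisms of
$$H_*(P_{\infty}/\varpi) = \varprojlim_a H_*(P_{\infty} \otimes \F[(\Z/p^a)^b]).$$
It is a finite local~$S_{\infty}$-algebra, in which the image of~$\prod_n \mathfrak{a}_n$ is nilpotent. So~$\T_{\infty}^{\mathrm{red}}$ is a quotient of the ultraproduct of the~$R_n$. The~$R_n$ have a bounded number of generators, so every Artinian quotient of~$\T_{\infty}^{\mathrm{red}}$ is a quotient of some~$R_n$. Comparing the Hilbert function of~$\T_{\infty}^{\mathrm{red}}[[y_1,\ldots,y_{4s-1}]]$ with that of~$R_{\infty}$, we deduce from~\eqref{eq:dim} that~$\dim \T_{\infty} \le b - g$.

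Thus~$P_{\infty}/\varpi$ is a free complex of length~$g$, over a regular local ring of dimension~$b$, whose homology has codimension at least~$g$. By~\cite[Lemma~6.2]{CG}, its homology lies in degree zero. By Nakayama's lemma, $P_{\infty}$ is a free resolution of~$H_0(P_{\infty})$.

\emph{Conclusion.} We claim that, for infinitely many~$n$, every element of~$\HH_n[T_{\p}]$ which kills~$H^0(X_1(Q_n),\omega/\varpi^n)_{\m_n}$ also kills~\eqref{eq:old}. Otherwise, choose a counterexample~$z_n$ for every large~$n$. The resulting endomorphism~$z$ of~$P_{\infty}$ kills~$H_0(P_{\infty})$, so it is null-homotopic. It therefore kills~$H_*(P_{\infty} \otimes_{S_{\infty}} \OL/\varpi^m)$. For all~$n$ in some member of the ultrafilter, this module is dual to~\eqref{eq:old}, with~$z$ acting as~$z_n$. This is a contradiction.

For each such~$n$, Theorem~\ref{theorem:zero} at level~$K_1(Q_n)$ gives a determinant valued in~$\T_{\m}$. It is unramified outside~$\n Q_n$, and has the required Frobenius polynomials at~$\p$ and at all~$\q \nmid \n p Q_n$. Take two values of~$n$ for which the sets~$Q_n$ are disjoint. The two determinants agree by the Chebotarev density theorem, so there is no exception at the auxiliary primes. Since~$\rhobar$ is absolutely irreducible, this determinant comes from a representation valued in~$\GL_2(\T_{\m})$, with the same kernel~\cite[Theorem~2.22]{Chenevier}.
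\end{proof}

\begin{remark}
The minimal monomials are balanced exactly when~$p-1$ divides the ramification index of~$\p$. This is the exceptional case of~\cite{DDW}, and it includes every prime above~$2$.
\end{remark}

\begin{remark} \label{remark:short}
When the Frobenius eigenvalues coincide, doubling detects ramification through the failure of~$U$ to be semisimple on~$M[U]$. That information can be lost on passing to the graded pieces of a filtration, which is the source of the discriminant in Theorem~\ref{theorem:main}(2). To remove it, together with the ideal~$I$, it would suffice to prove that~$H^*_{\ord}(\cL \otimes \cE/\varpi^m)$ is itself ordinary. We have only shown that it is filtered by ordinary modules.
\end{remark}

\begin{thebibliography}{ERX17b}

\bibitem[BP22]{BP}
G.~Boxer and V.~Pilloni, \emph{Higher Hida and Coleman theories on the modular curve}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022).

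\bibitem[Car86]{Carayol}
H.~Carayol, \emph{Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 409--468.

\bibitem[CG18]{CG}
F.~Calegari and D.~Geraghty, \emph{Modularity lifting beyond the Taylor--Wiles method}, Invent. Math. \textbf{211} (2018), 297--433.

\bibitem[Che14]{Chenevier}
G.~Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, Automorphic forms and Galois representations, Vol.~1, London Math. Soc. Lecture Note Ser. \textbf{414} (2014), 221--285.

\bibitem[CS19]{CS}
F.~Calegari and J.~Specter, \emph{Pseudo-representations of weight one are unramified}, arXiv:1906.10473.

\bibitem[DDW24]{DDW}
S.~V. Deo, M.~Dimitrov, and G.~Wiese, \emph{Unramifiedness of weight~$1$ Hilbert Hecke algebras}, Algebra Number Theory \textbf{18} (2024), no.~8.

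\bibitem[Dia22]{DiamondC}
F.~Diamond, \emph{Compactifications of Iwahori-level Hilbert modular varieties}, arXiv:2211.06922.

\bibitem[Dia23]{DiamondT}
F.~Diamond, \emph{Geometric weight-shifting operators on Hilbert modular forms in characteristic~$p$}, J. Inst. Math. Jussieu \textbf{22} (2023).

\bibitem[Dia25]{DiamondKS}
F.~Diamond, \emph{Kodaira--Spencer isomorphisms and degeneracy maps on Iwahori-level Hilbert modular varieties: the saving trace}, Forum Math. Sigma (2025), arXiv:2111.10160.

\bibitem[DK17]{DK}
F.~Diamond and P.~L. Kassaei, \emph{Minimal weights of Hilbert modular forms in characteristic~$p$}, Compos. Math. \textbf{153} (2017), 1769--1778.

\bibitem[DKS23]{DKS}
F.~Diamond, P.~L. Kassaei, and S.~Sasaki, \emph{A mod~$p$ Jacquet--Langlands relation and Serre filtration via the geometry of Hilbert modular varieties: splicing and dicing}, Ast\'erisque \textbf{439} (2023).

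\bibitem[DM20]{DM}
M.~De~Maria, \emph{Hilbert modular forms modulo~$p$ of partial weight one and unramifiedness of Galois representations}, Ph.D. thesis, Universit\'e de Lille and Universit\'e du Luxembourg, 2020.

\bibitem[DW20]{DW}
M.~Dimitrov and G.~Wiese, \emph{Unramifiedness of Galois representations attached to Hilbert modular forms mod~$p$ of weight~$1$}, J. Inst. Math. Jussieu \textbf{19} (2020), 281--306.

\bibitem[ERX17a]{ERX0}
M.~Emerton, D.~A. Reduzzi, and L.~Xiao, \emph{Galois representations and torsion in the coherent cohomology of Hilbert modular varieties}, J. Reine Angew. Math. \textbf{726} (2017), 93--127.

\bibitem[ERX17b]{ERX}
M.~Emerton, D.~A. Reduzzi, and L.~Xiao, \emph{Unramifiedness of Galois representations arising from Hilbert modular surfaces}, Forum Math. Sigma \textbf{5} (2017), arXiv:1410.6203.

\bibitem[Gro21]{Grossi}
G.~Grossi, \emph{Higher Hida theory for Hilbert modular varieties in the totally split case}, arXiv:2106.05666.

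\bibitem[Har90]{Harris}
M.~Harris, \emph{Automorphic forms of $\overline{\partial}$-cohomology type as coherent cohomology classes}, J. Differential Geom. \textbf{32} (1990), 1--63.

\bibitem[Kis09]{Kisin}
M.~Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. (2) \textbf{170} (2009), 1085--1180.

\bibitem[KLS26]{KLS}
K.~Kansal, B.~Levin, and D.~Savitt, \emph{Towards mod~$p$ local-global compatibility for partial weight one Hilbert modular forms}, arXiv:2612.24728.

\bibitem[KT17]{KT}
C.~Khare and J.~A. Thorne, \emph{Potential automorphy and the Leopoldt conjecture}, Amer. J. Math. \textbf{139} (2017), 1205--1273.

\bibitem[Mic25]{Micolet}
G.~Micolet, \emph{A mod~$p$ geometric Jacquet--Langlands relation for quaternionic Shimura varieties at ramified primes}, arXiv:2505.12488.

\bibitem[Ray74]{Raynaud}
M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\ldots,p)$}, Bull. Soc. Math. France \textbf{102} (1974), 241--280.

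\bibitem[RX17]{RX}
D.~A. Reduzzi and L.~Xiao, \emph{Partial Hasse invariants on splitting models of Hilbert modular varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{50} (2017), 579--607.

\bibitem[Sho18]{Shotton}
J.~Shotton, \emph{The Breuil--M\'ezard conjecture when $l \ne p$}, Duke Math. J. \textbf{167} (2018), 603--678.

\bibitem[Ski09]{Skinner}
C.~Skinner, \emph{A note on the $p$-adic Galois representations attached to Hilbert modular forms}, Doc. Math. \textbf{14} (2009), 241--258.

\bibitem[Tay89]{Taylor}
R.~Taylor, \emph{On Galois representations associated to Hilbert modular forms}, Invent. Math. \textbf{98} (1989), 265--280.

\bibitem[TX16]{TX}
Y.~Tian and L.~Xiao, \emph{On Goren--Oort stratification for quaternionic Shimura varieties}, Compos. Math. \textbf{152} (2016), 2134--2220.

\bibitem[Wie14]{Wiese}
G.~Wiese, \emph{On Galois representations of weight one}, Doc. Math. \textbf{19} (2014), 689--707.

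\end{thebibliography}

\end{document}
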